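\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Totally periodic flows from an open book]{Totally periodic flows from a genus one open book}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Tsang's theorem that a pseudo-Anosov flow on a graph manifold is almost equivalent to a totally periodic flow or a suspension Anosov flow.
Instead of studying the dynamics of a surgered flow, we identify the surgered manifold.
This comes down to one computation, with an open book whose pages are the cubic curves $4c^2=b^3-\tau b$.
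\end{abstract}

\maketitle

\section{Introduction}

Two flows are \textbf{almost equivalent} if they become orbit equivalent once finitely many closed orbits are deleted from each. For Anosov flows on closed oriented 3-manifolds, this relation is expected to be very coarse.

\begin{conj}[{Fried \cite{Fri83}, Christy, Ghys}] \label{conj}
The transitive Anosov flows with orientable stable and unstable foliations form a single almost equivalence class.
\end{conj}

Among these flows, the following are known to lie in one class:
\begin{itemize}
\item the suspension flows \cite{DS19},
\item the geodesic flows of many hyperbolic orbifolds \cite{Fri83, Deh15, Deh26},
\item the totally periodic flows \cite[Theorem 1.4]{Tsa24}.
\end{itemize}
Here a \textbf{graph manifold} is one whose JSJ pieces are all Seifert fibered. A flow on it is \textbf{totally periodic} if the fiber of each piece is homotopic, up to powers, to a closed orbit. Tsang extended the list to all flows on graph manifolds by means of the following theorem.

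\begin{thm}[{Tsang \cite{Tsa26}}] \label{thm:main}
Let $\phi$ be a pseudo-Anosov flow on a graph manifold. Then $\phi$ is almost equivalent to a flow that is either totally periodic or a suspension Anosov flow.
\end{thm}

This note gives a simpler proof of Theorem \ref{thm:main}.

\subsection{Sketch of proof}

The proof in \cite{Tsa26} builds three disjoint transverse punctured tori over each pair of pants and determines which flow lines they miss. After surgery on their boundary orbits, it uses the closing lemma to cut the flow into books of $I$-bundles.

We perform the same surgery, but only ask what it does to the manifold. There are two ingredients. The first is that total periodicity can be read off from any decomposition into Seifert manifolds: it suffices that the fibers be homotopic to closed orbits (Proposition \ref{prop:recog}). No transversality is involved.

The second is a computation (Lemma \ref{lem:pants}). The orbit to be surgered lies over the Pochhammer curve in a thrice-punctured sphere. In suitable coordinates on $T^1S^2$ it is the zero set of $4a+b^2$, and this function defines an open book of genus one. The fibers over the three punctures lie in three different pages. So the surgered manifold is a torus bundle with three level curves removed, which splits into three Seifert manifolds. Their fibers turn out to be the boundary orbits.

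Thus we construct no transverse surfaces and follow no flow lines through them. The closing lemma, books of $I$-bundles, and the structure theory of periodic pieces (\cite[Theorem F]{BF13}, \cite{BF15}) are not used. Like \cite{Tsa26}, we rely on Barbot and Fenley's classification of free pieces \cite{BF21}. We also use their rigidity theorem for solvable manifolds, and Waldhausen's theorem on Haken manifolds.

The choice of orbit, the reduction to basic orbifolds, and the use of a null-homologous orbit to handle covers are taken from \cite{Tsa26}. That paper builds on Dehornoy's genus one sections \cite{Deh15, Deh26}. On the double cover $S^3$ of $T^1S^2$, our open book is the Milnor fibration \cite{Mil68} of $4z^2+w^4$. The geodesic in Lemma \ref{lem:basic} comes from Fagnano's problem on inscribed triangles.

\section{Background}

\subsection{Pseudo-Anosov flows}

Let $\phi$ be a pseudo-Anosov flow, not necessarily transitive, on a closed oriented 3-manifold $M$; see \cite{BM25} for definitions. The local stable leaf of a closed orbit meets the boundary of a tubular neighborhood in the \textbf{degeneracy curve}. Suppose a slope $s$ meets this multicurve $p\geq 2$ times. Then \textbf{Goodman-Fried surgery} \cite{Fri83} gives a pseudo-Anosov flow on the manifold obtained by Dehn surgery along $s$. It is unchanged away from the surgered orbit, so it is almost equivalent to $\phi$. We only need $p=2$.

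\begin{thm}[{\cite[Section 5]{BF13}}] \label{thm:solv}
If $\pi_1M$ is virtually solvable, then $\phi$ is orbit equivalent to a suspension Anosov flow.
\end{thm}

\subsection{Geodesic flows} \label{subsec:geod}

A hyperbolic orbifold $\Sigma$ will be compact, with only cone singularities and with geodesic boundary. It may be closed or non-orientable. An oriented immersed curve $\alpha$ in $\Sigma$ has a tangent lift $\vec\alpha$ in the bundle $T^1\Sigma$ of tangent directions. If $\Sigma$ is orientable and $\vec\alpha$ is a knot, then turning its vectors slightly defines the \textbf{vertical framing}. The stable foliation of the geodesic flow is transverse to the fibers. So in the orientable case, the degeneracy curve of a closed orbit consists of two copies of its vertical framing.

A \textbf{fiberwise cover} $W\to T^1\Sigma$ is a finite cover in which regular fibers have connected preimage. The geodesic flow lifts to $W$. Over an orientable suborbifold the fiber is central in the fundamental group, so there the cover is cyclic.

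\subsection{JSJ decomposition}

A \textbf{block} is a compact orientable Seifert manifold with nonempty incompressible boundary. A block either has hyperbolic base, or is $T^2\times I$, or is the twisted $I$-bundle over the Klein bottle. A Seifert manifold with hyperbolic base has a unique fibration up to isotopy, and its incompressible tori and essential annuli are vertical. See \cite{Hat} for these facts and for the JSJ decomposition.

A loop is \textbf{periodic} if some nonzero power of it is freely homotopic to a multiple of a closed orbit. A Seifert piece is \textbf{periodic} if the regular fiber of some fibration of it is periodic, and \textbf{free} otherwise.

For the rest of this section, $M$ is a graph manifold and $\phi$ is not a suspension. An immersed surface is \textbf{quasi-transverse} if it is transverse to $\phi$ away from finitely many closed orbits that it contains.

\begin{thm}[{\cite[Theorem 6.10]{BF13}; see also \cite[Section 5.3]{BM25}, \cite[Section 2.3]{BP26}}] \label{thm:jsj}
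Consider the JSJ tori of $M$, replacing each torus that bounds a twisted $I$-bundle by the core Klein bottle. These surfaces can be homotoped to quasi-transverse surfaces whose union is embedded away from the tangent orbits. In the universal cover, a flow line crosses each lift of these surfaces at most once.
\end{thm}

A Klein bottle in $M$ is one-sided, so it cannot be everywhere transverse, and thus contains a closed orbit. Up to powers, every essential simple curve on the Klein bottle is the fiber of one of the two fibrations of the twisted $I$-bundle. Hence \emph{a twisted $I$-bundle piece is always periodic}, and every free piece has hyperbolic base.

\begin{thm}[{\cite[Theorem 7.1]{BF21}; for $P=M$, \cite{Bar96} and \cite[Theorem 4.1]{BF13}}] \label{thm:free}
Each free piece $P$ is represented by the completion of a complementary region of the surfaces in Theorem \ref{thm:jsj}. The flow on $P$ is orbit equivalent to a hyperbolic blow up of the geodesic flow on a fiberwise cover $W$ of $T^1\Sigma$, for some hyperbolic orbifold $\Sigma$.
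\end{thm}

If $P=M$ there is no blow up. In general, a blow up modifies the actions of the fundamental group on the lines of stable and unstable leaves, but only inside the gaps of the limit set. We use the following features of it \cite[Section 4.3]{BF21}. Let $U_P,U_W\subset\R\times\R$ be the spaces of flow lines in the interiors of the universal covers of $P$ and $W$.
\begin{itemize}
\item There is an isomorphism $\pi_1P\cong\pi_1W$ matching the boundary tori and the slopes of the closed orbits on them.
\item There is an equivariant proper surjection $\chi:U_P\to U_W$ which is a product of two monotone maps. These maps preserve the closed gaps and are injective outside them.
\end{itemize}

The next two lemmas let us pass between $W$ and $M$.

\begin{lem} \label{lem:transfer}
Given a finite collection $L$ of closed orbits in the interior of $W$, there is a homeomorphism $W\to P$ that takes $L$ to closed orbits, matches their degeneracy curves, and matches the slopes of the closed orbits on the boundary.
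\end{lem}

\begin{proof}
Neither coordinate of an interior closed orbit lies in a closed gap. So $\chi$ is one-to-one over the lifts of $L$, and their preimages are the lifts of a collection $L'$ of closed orbits in $P$. Delete these points from $U_P$ and $U_W$. What remains of $\chi$ is a proper surjection whose fibers are points, segments or rectangles, so it is a homotopy equivalence. The interiors of the universal covers are $\R$-bundles over $U_P$ and $U_W$. Hence $\chi$ induces an isomorphism $\pi_1(P\setminus L')\cong\pi_1(W\setminus L)$.

This isomorphism matches meridians and degeneracy curves, because $\chi$ preserves the leaves through the deleted points. It matches the boundary tori, because the flow lines crossing the boundary are those with a coordinate in a gap. The two link exteriors are irreducible, have incompressible boundary, and are not $I$-bundles. For such manifolds, an isomorphism preserving the peripheral structure is induced by a homeomorphism \cite[Corollary 6.5]{Wal68}. Extend it over the solid tori.
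\end{proof}

Remove a thin boundary collar from each free piece $P$, leaving disjoint submanifolds $P^\circ\subset M$. Let $M_0$ be the closure of their complement. It is a union of the periodic pieces and copies of $T^2\times I$.

\begin{lem} \label{lem:periodic}
For each periodic piece in $M_0$, a power of the fiber is homotopic within $M_0$ to a multiple of a closed orbit.
\end{lem}

\begin{proof}
Take such a homotopy in $M$, ending at a closed orbit $\delta$. If $\delta$ crossed a surface of Theorem \ref{thm:jsj}, a lift of $\delta$ would cross infinitely many lifted surfaces, once each, and no multiple of $\delta$ could be homotoped into a piece. Nor can $\delta$ lie in the interior of a free piece. There it would correspond to a non-peripheral geodesic, so no multiple of it could be homotoped into another piece. Thus $\delta\subset M_0$.

Now minimize the intersection of the homotopy with $\partial M_0$. If it still entered some $P^\circ$, it would contain an essential singular annulus in $P^\circ$. Such an annulus is homotopic to a vertical one, so the fiber of $P$ would be periodic, a contradiction.
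\end{proof}

\section{Recognizing totally periodic flows}

\begin{prop} \label{prop:recog}
Let $\psi$ be a pseudo-Anosov flow on $N$. Suppose $N$ is cut by tori into blocks, and every block with hyperbolic base has periodic fiber. Then $\psi$ is totally periodic or a suspension Anosov flow.
\end{prop}

\begin{proof}
If no block has hyperbolic base, then $N$ is a torus bundle or semi-bundle, and Theorem \ref{thm:solv} applies.

Otherwise, note that the tori are incompressible, and discard them one at a time for as long as the pieces remain Seifert fibered. We arrive at the JSJ decomposition, so $N$ is a graph manifold. If a piece contains a block $B$ with hyperbolic base, then $\partial B$ is vertical in the piece. So the piece has the same fiber as $B$, and is periodic. Any other piece is a twisted $I$-bundle, and these are always periodic.
\end{proof}

\section{Surgery in free Seifert pieces}

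The goal of this section is the following statement about geodesic flows.

\begin{prop} \label{prop:surgery}
Let $\Sigma$ be a hyperbolic orbifold and $W$ a fiberwise cover of $T^1\Sigma$. There are disjoint finite collections $L$ and $C$ of closed orbits, with $L$ in the interior of $W$, and a surgery on $L$ such that:
\begin{itemize}
\item each surgery slope meets the degeneracy curve twice,
\item the surgered manifold $W'$ is cut by tori into blocks, and
\item the fiber of each block with hyperbolic base is homotopic in $W'$ to a multiple of an orbit in $C$.
\end{itemize}
\end{prop}

\subsection{The pair of pants}

View a pair of pants $F$ as the double of a hexagon along three alternate sides, the \textbf{seams}. Inscribe a curvilinear triangle in the hexagon, with one vertex in the interior of each seam. If its double is a smooth immersed curve crossing the seams at three transverse double points, we call it a \textbf{Pochhammer curve}. This is the usual diagram of the trefoil, with one hole of $F$ in each of its three bigons. Any two oriented Pochhammer curves differ by a diffeomorphism of $F$.

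\begin{lem} \label{lem:pants}
Let $\alpha$ be a Pochhammer curve in $F$. Then $\vec\alpha$ is null-homologous in $T^1F$, and it has a slope $s$ with the following properties.
\begin{enumerate}
\item The slope $s$ meets the vertical framing once.
\item The result of surgery along $s$ is cut by three tori into three copies of $F\times S^1$. Each contains one component of $\partial T^1F$, on which its fiber is the tangent lift of the corresponding component of $\partial F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega=e^{2\pi i/3}$. Take $F$ to be the unit sphere in $\C\times\R$ minus small round discs about the points $p_j=(\omega^j,0)$, with seams on the equator. For a vector $v=(V,v_3)$ at a point $x=(X,x_3)$, put
\[
a=X-iV,\qquad b=\overline X-i\overline V,\qquad c=x_3-iv_3 .
\]
Then $ab+c^2=|x|^2-|v|^2-2i\langle x,v\rangle$ and $|a|^2+|b|^2+2|c|^2=2|x|^2+2|v|^2$. So $T^1S^2$ is the subset $\{|a|+|b|=2\}$ of the cone $Q=\{ab+c^2=0\}$. The round geodesic flow multiplies $(a,b,c)$ by $e^{it}$. Rotation by $t$ about the polar axis sends $(a,b,c)$ to $(e^{it}a,e^{-it}b,c)$.

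Let $\C^*$ act on $Q$ by $\lambda\cdot(a,b,c)=(\lambda^4a,\lambda^2b,\lambda^3c)$. Each $\R_+$-orbit in $Q\setminus\{0\}$ crosses $T^1S^2$ once. The element $e^{it}$ acts on $T^1S^2$ as the time $3t$ geodesic flow composed with rotation by $t$. Define
\[
f=4a+b^2,\qquad K=T^1S^2\cap\{f=0\},
\]
and note that $\lambda$ multiplies $f$ by $\lambda^4$.

\emph{The pages.} At a zero of $f$ in $Q\setminus\{0\}$, both $b$ and $c$ are nonzero, and $f=b^2-4c^2/b$ is a submersion. The zero set is $\R_+$-invariant, so $f|_{T^1S^2}$ vanishes transversally along $K$. The circle action shows that $f/|f|$ is a fibration. Thus we have an open book with binding $K$. Scaling by $\R_+$ identifies the page over $\tau\in S^1$ with $Q\cap\{f=\tau\}$. Eliminating $a$, this is the smooth cubic
\[
4c^2=b^3-\tau b,
\]
a once-punctured torus. Let $s$ be the slope of the pages. Surgery along $s$ turns $T^1S^2$ into a torus bundle.

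\emph{The binding.} Let $\beta\in(0,2)$ solve $\beta+\beta^2/4=2$. Then $K$ is the single circle orbit
\[
(a,b,c)=\left(-\tfrac14\beta^2e^{4it},\ \beta e^{2it},\ \tfrac12\beta^{3/2}e^{3it}\right).
\]
Its projection $\alpha$ to the sphere is given by
\[
X=\tfrac12(a+\overline b)=\tfrac12\beta e^{-2it}\left(1-re^{6it}\right),\qquad x_3=\tfrac12\beta^{3/2}\cos 3t,
\]
where $r=\beta/4<1/2$. The longitude $\arg X$ has derivative at most $-2+6r/(1+r)<0$, and makes one turn in time $\pi$. Replacing $t$ by $t+\pi$ reflects $\alpha$ in the equator, and $\alpha$ meets the equator exactly at the three points $-p_j$. So $\alpha$ is a Pochhammer curve.

The velocity of $\alpha$ is $3v+(iX,0)$. Since $|X|\leq 1$, sending each $v$ to the direction of $3v+(iX,0)$ is a diffeomorphism of $T^1S^2$, isotopic to the identity along the fibers. It takes $K$ to $\vec\alpha$, so it suffices to prove the lemma for $K$.

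\emph{The vertical framing.} Write $x\times v=(Z,z_3)$. Turning $v$ changes $(a,b)$ at the rate $-i(Z,\overline Z)$, so it changes $f$ at the rate $-i(4Z+2b\overline Z)$. The vector $x\times v$ is invariant under the geodesic flow. Hence along $K$ we have $Z=e^{it}Z_0$, with $Z_0\neq0$ because $c\neq0$. The rate is therefore
\[
-ie^{it}\left(4Z_0+2\beta\overline{Z_0}\right),
\]
which is nonzero and has winding number one. So the vertical push-off of $K$ crosses each page algebraically once. This proves (1).

\emph{The holes.} The fiber over $p_0$ is the circle $(a,b,c)=(1+\cos\theta,\,1-\cos\theta,\,-i\sin\theta)$. On it $f>0$, so it lies in the page $\tau=1$. In the cubic it is the preimage of the segment $0\leq b\leq1$ joining two branch points, so it is non-separating.

Push this fiber by the geodesic flow for a small time $\epsilon>0$. The value of $f$ becomes $4e^{i\epsilon}a+e^{2i\epsilon}b^2$, with argument in $[\epsilon,2\epsilon]$. So the push-off misses the page, and represents the framing that the page gives to the fiber. But the push-off is the outward normal field along the circle of radius $\epsilon$ about $p_0$. Turning it by a right angle gives the tangent lift of that circle. Rotation by $2\pi/3$ multiplies $f$ by $\omega$, so the same statements hold for the fiber over $p_j$, in the page $\tau=\omega^j$.

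The three pages $\tau=-\omega^j$ lie in $T^1F$, so $K$ is null-homologous there. After surgery they cut the manifold into three copies of $T^2\times I$, each with a neighborhood of an essential level curve removed. Such a manifold is $F\times S^1$, fibered by level curves parallel to the removed one. This proves (2).
\end{proof}

\subsection{Basic orbifolds}

Following \cite{Tsa26}, a \textbf{basic orbifold} is an orientable hyperbolic orbifold of genus zero with three cone points and boundary components in total. Removing small discs about the cone points leaves a pair of pants $F$.

\begin{lem} \label{lem:basic}
For every basic orbifold $\Sigma$, there is a closed orbit in the interior of $T^1\Sigma$ that is isotopic, respecting vertical framings, to the lift of a Pochhammer curve in $F$.
\end{lem}

\begin{proof}
The orbifold is the double of a convex polygon $H$ along three sides $e_0,e_1,e_2$. Any two of these either meet at an angle $\pi/p$ or are joined by a side perpendicular to both. At most one $p$ equals $2$.

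Suppose first that none does. Choose points $x_j\in e_j$ spanning a triangle of least perimeter. We claim that no $x_j$ is an endpoint of $e_j$. If $x_0$ is an endpoint distinct from $x_1$ and $x_2$, then both sides at $x_0$ make an angle at most $\pi/2$ with $e_0$, and one of these angles is acute. So sliding $x_0$ inwards shortens the perimeter. If $x_0=x_1$ is a corner of angle $\theta\leq\pi/3$, slide both inwards at unit speed. The side $x_0x_1$ grows at the rate $2\sin(\theta/2)\leq1$, while the other two shrink at a total rate of at least $1+\cos\theta>1$. This proves the claim. Hence the triangle obeys the law of reflection, and its double is a closed geodesic which is itself a Pochhammer curve.

Now suppose $e_0$ and $e_1$ meet at a right angle at $o$. Let $q$ be the point of $e_2$ closest to $o$. As before, $q$ is not an endpoint, so $oq$ is perpendicular to $e_2$. Let $\ell=2d(o,q)$. There is a closed geodesic $\alpha$ of length $2\ell$ that runs from $q$ to $o$ and back, first in one copy of $H$ and then in the other. Displace $\alpha(t)$ normally by $\epsilon\sin(\pi t/\ell)$. For small $\epsilon$, the lift of the new curve is $C^1$-close to $\vec\alpha$, so the two are isotopic as framed knots.

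To identify the new curve, unfold four copies of $H$ around $o$. Its first half is an arc from $q$ to the point opposite $q$, bowed slightly to one side of $o$. Folded into $H$, this becomes three arcs: one from $q$ to $e_0$, a short one from $e_0$ to $e_1$, and one from $e_1$ to $q$. The first and last lie on opposite sides of $oq$, so the three form an inscribed triangle. The second half of the curve is the mirror image of the first, so we have a Pochhammer curve.
\end{proof}

\subsection{Assembling the blocks}

\begin{proof}[Proof of Proposition \ref{prop:surgery}]
Take a pants decomposition of the complement of the cone points, allowing one-sided curves, and pull it tight. A curve bounding a disc with two cone points of order 2 collapses to the arc between them. The other curves become simple closed geodesics. Together they cut $\Sigma$ into basic orbifolds $\Sigma_i$; see \cite[Section 13.3]{Thu}.

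Let $C$ be the collection of closed orbits in $W$ over these geodesics and over $\partial\Sigma$. Let $E$ be a thin neighborhood of the cutting geodesics. Its components are annuli, Möbius bands, and discs with two cone points of order 2. So the part of $W$ over $E$ consists of blocks with non-hyperbolic base. Remove $E$ from the $\Sigma_i$, keeping the notation.

Let $\gamma_i\subset T^1\Sigma_i$ be the orbit from Lemma \ref{lem:basic}, with the slope from Lemma \ref{lem:pants}. This slope meets the degeneracy curve twice, by Lemma \ref{lem:pants}(1) and Section \ref{subsec:geod}.

The manifold $T^1\Sigma_i$ is $T^1F$ with a solid torus attached over each cone point. The tangent lift of a small circle about a cone point shrinks to the core of this solid torus, so it is a longitude. Attaching the solid torus to the corresponding copy of $F\times S^1$ therefore gives $T^2\times I$. Thus after surgery on $\gamma_i$, the manifold $T^1\Sigma_i$ is cut into three blocks:
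\begin{itemize}
\item a copy of $T^2\times I$ for each cone point, and
\item a copy of $F\times S^1$ for each boundary component, whose fiber is the tangent lift of that component.
\end{itemize}

Finally, let $L$ be the preimage of the $\gamma_i$ in $W$. The cover is cyclic over $\Sigma_i$ and $\gamma_i$ is null-homologous, so the cover is trivial over a neighborhood of $\gamma_i$. Hence the slopes lift, and $W'$ is a finite cover of the surgered $T^1\Sigma$. Blocks lift to blocks. A lifted block with hyperbolic base has a fiber covering the tangent lift of a component of $\partial\Sigma_i$. This fiber is either an orbit of $C$ in $\partial W$, or is homotopic over $E$ to a multiple of an orbit of $C$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\phi$ is not a suspension and has a free piece. For each free piece $P$, let $W$ be given by Theorem \ref{thm:free}, and let $L$ and $C$ be given by Proposition \ref{prop:surgery}. Apply Lemma \ref{lem:transfer} to $L$ together with the interior orbits of $C$. This identifies $W$ with $P$ so that these orbits become closed orbits of $\phi$ with the same degeneracy curves. Choose the collar thin enough that they lie in $P^\circ$.

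Perform Goodman-Fried surgery on $L$ in every free piece. We obtain a pseudo-Anosov flow $\psi$, almost equivalent to $\phi$, on the union $N$ of $M_0$ and the surgered manifolds $P^\circ$. Thus $N$ is cut by tori into blocks. Consider a block with hyperbolic base.

If it lies in $M_0$, then its fiber is periodic for $\psi$ by Lemma \ref{lem:periodic}, since the surgery does not touch $M_0$. If it lies in a surgered $P^\circ$, then its fiber is homotopic to a multiple of a curve in $C$. That curve is either a closed orbit of $\psi$, or a boundary curve which is homotopic across the collar to a multiple of one.

So every block with hyperbolic base has periodic fiber, and Proposition \ref{prop:recog} completes the proof.
\end{proof}

\end{document}
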